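\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{que}[theo]{Question}

\let\ge\geqslant
\let\le\leqslant
\let\phi\varphi
\let\eps\varepsilon
\newcommand{\Comp}{\mathcal{C}\mathrm{omp}}
\newcommand{\BBT}{\mathbb{T}}
\newcommand{\BBP}{\mathbb{P}}
\newcommand{\BBH}{\mathbb{H}}
\newcommand{\BBU}{\mathbb{U}}
\newcommand{\BBR}{\mathbb{R}}
\newcommand{\Mdn}{\mathbb{M}_{\scriptscriptstyle\cup}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Classification of commutative convex monads]%
{Classical and idempotent convexity and the classification of
commutative monads in the category of compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all commutative monads in the category of compacta whose
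functors preserve surjections, inverse limits, the empty set and the
point, and in which two Dirac elements can be joined by a path. It is
proved that an element of such a monad is a family of probability
measures together with one idempotent measure with values in a compact
Lawson semiring, subject to explicit conditions on level sets. A
complete system of invariants is obtained. It is also shown that
exactly two nontrivial monads of this class have unique conditioning:
the monad of probability measures and the monad of max-plus measures.
\end{abstract}
\maketitle

\section*{Introduction}

A theory of compact convex sets can be encoded by a monad in the
category of compacta. By \'Swirszcz's theorem~\cite{Sw}, ordinary
convexity corresponds to the probability measure monad $\BBP$.
Zarichnyi~\cite{Za} constructed the monad of max-plus (Maslov) measures
and related it to tropical convexity. Nykyforchyn and
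Repov\v s~\cite{NR1} identified the algebras for the monad $\Mdn$ of
sup-measures with $(\max,\min)$-idempotent convex compacta, and later
replaced the segment by a completely distributive lattice with a
multiplication~\cite{NR2}. In each of these works one starts with an
arithmetic of weights and builds a monad from it. The parallel between
the classical and the idempotent results is usually attributed to a
heuristic correspondence principle~\cite{Li}. This leaves open whether
there are convexities of some third kind.

Probability measures, Maslov measures and sup-measures all satisfy the
Fubini theorem. In categorical terms their monads are
\emph{commutative}; in geometric terms convex combinations are
themselves affine maps. Commutativity is the basic axiom of the
abstract theories of distributions and of probability developed by
Kock~\cite{Ko} and Fritz~\cite{Fr}. We prove that under this axiom
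there is no third kind. We start from a monad, with no weights, order
or real numbers given, and assume only commutativity, four of
Shchepin's normality conditions, and the existence of a path between
two Dirac elements. Theorem~\ref{main} lists all such monads, each
exactly once. They are glued from copies of $\BBP$ and one monad of
sup-measures. If segments are arcs, only $\BBP$ and two series indexed
by t-norms remain (Theorem~\ref{arc}). If conditional distributions
exist and are unique, only probability measures and Maslov measures
remain (Theorem~\ref{bayes}).

The closest earlier results known to us classify arithmetics of weights
that are given in advance. Dubois, Pap and Prade~\cite{DPP} considered
weights in $[0;1]$ that are added by a continuous t-conorm and
multiplied by a continuous t-norm, and found the hybrid
probabilistic-possibilistic mixtures which reappear in
Theorem~\ref{arc}. A.~Westerbaan, B.~Westerbaan and van de
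Wetering~\cite{WWW} described $\omega$-complete effect monoids; there
addition is cancellative, so idempotent measures do not occur. Two
devices in our proof have a history. Semirings have long been attached
to idempotent algebras with commuting operations, see Je\v zek and
Kepka~\cite{JK} and Kearnes~\cite{Ke}, although such algebras need not
embed into semimodules~\cite{St}. The geometric series and the binomial
estimate in Lemma~\ref{sep} are used in~\cite{WWW} in the cancellative
setting.

\section{Preliminaries}

We write $\Comp$ for the category of compact Hausdorff spaces
(\emph{compacta}) and continuous maps, $I$ for $[0;1]$, and $n$ for the
discrete space $\{1,\dots,n\}$. The hyperspace functor $\exp$ and the
probability measure functor $P$ preserve surjections and limits of
inverse systems. Moreover, $P$ is bicommutative: if $f:Z\to X$ is onto
and $Pf(p)=Pf(p')$, then $p$ and $p'$ are the marginals of a measure on
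$Z\times_XZ$. For these facts and for monads in $\Comp$
see~\cite{Sh,TZ}.

Let $\BBT=(T,\eta,\mu)$ be a monad in $\Comp$, and put
$\delta_x=\eta X(x)$. We call $\BBT$ \emph{regular} if $T$ preserves
surjections, limits of (directed) inverse systems, the empty set and
the one-point space. This holds whenever $T$ is normal or weakly
normal. We call a regular monad \emph{convex} if $\delta_0$ and
$\delta_1$ are joined by a path in
$$
S=T\{0,1\}.
$$

Let $\BBT$ be regular. Every compactum is an image of a
zero-dimensional one, and the latter is the limit of its finite
quotients. Passing first to limits and then to quotients, we obtain two
facts. The \emph{finitely supported} elements, i.e.\ the elements
$Tg(c)$ with $g:n\to X$ and $c\in Tn$, are dense in $TX$. The map
$\sigma:X\times TY\to T(X\times Y)$,
$\sigma(x,b)=T(y\mapsto(x,y))(b)$, is continuous, and so is its mirror
image $\sigma':TX\times Y\to T(X\times Y)$. The monad is
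\emph{commutative} if the two tensor products
$\mu\circ T\sigma\circ\sigma'$ and $\mu\circ T\sigma'\circ\sigma$ from
$TX\times TY$ to $T(X\times Y)$ coincide.

An element $c\in Tn$ acts on each $\BBT$-algebra $(X,\xi)$ by
$c(x_1,\dots,x_n)=\xi(Tx(c))$, where $x:n\to X$. This
\emph{combination} is jointly continuous in $c$ and $x$, and
$c(x,\dots,x)=x$. In free algebras we have
$Tg(c)=c(\delta_{g(1)},\dots,\delta_{g(n)})$, and the element
$c(d_1,\dots,d_n)\in Tm$ acts as the result of substituting the
operations $d_j\in Tm$ into $c$. For finite spaces commutativity says
that
\begin{equation}\label{inter}
c\bigl(d(x_{11},\dots,x_{1m}),\dots,d(x_{n1},\dots,x_{nm})\bigr)=
d\bigl(c(x_{11},\dots,x_{n1}),\dots,c(x_{1m},\dots,x_{nm})\bigr)
\end{equation}
for all $c\in Tn$, $d\in Tm$.

We abbreviate $\delta_0,\delta_1\in S$ to $0,1$ and order the arguments
of $s\in S$ so that $s(1,0)=s$. Thus $1(x,y)=x$ and $0(x,y)=y$, and a
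path from $0$ to $1$ supplies every algebra with a continuous convex
combination $X\times I\times X\to X$. If $S$ is metrizable, it is
enough to require that $S$ be connected. Indeed, close points $x,y\in
S$ then lie in the small continuum $\{s(x,y)\mid s\in S\}$, so $S$ is a
Peano continuum.

We use the following facts from~\cite{CHK,G}. The least ideal of a
compact commutative semigroup is a compact group, and is a retract of
the semigroup. The cluster points of the powers of an element form a
group. In a compactum with a closed partial order monotone nets
converge, and each element lies below a maximal one. We also need
Kaplansky's theorem~\cite{Ka} that a compact semisimple ring is
topologically isomorphic to a product of finite simple rings. In
particular, a compact Boolean ring is a power of $\mathbb Z/2$.

By a \emph{Lawson semiring} we mean a compact commutative topological
semiring $(Q,\lor,\cdot,0,1)$ in which $1\lor\alpha=1$ for all
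$\alpha$, and each point has a local base of $\lor$-subsemilattices.
The case $0=1$ is allowed. Such a $Q$ is a complete lattice,
multiplication distributes over all suprema, and $\sup:\exp Q\to Q$ is
continuous~\cite{G}. Put $\dn\alpha=\{\beta\mid\beta\le\alpha\}$. Then
\begin{equation}\label{law}
\text{every neighborhood of $\alpha$ contains a point $\beta$ with }
\dn\alpha\subset\Int\dn\beta.
\end{equation}
One may take $\beta=\sup V$ for a small closed neighborhood $V$ of
$\alpha$, because the open set
$\{\gamma\mid\gamma\lor\alpha\in\Int V\}$ lies between $\dn\alpha$ and
$\dn\beta$. An \emph{idempotent} of $Q$ is an element $q$ with $q^2=q$.

\section{Monads of hybrid measures}

Fix a Lawson semiring $Q$ that contains a path from $0$ to $1$. Let
$UX$ be the set of all functions $\pi:X\to Q$ whose hypographs
$\{(x,\alpha)\mid\alpha\le\pi(x)\}$ are closed. These are the densities
of $Q$-valued sup-measures, cf.~\cite{NR2}. We give $UX$ the weakest
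topology in which the integrals
$$
\hat\pi(\phi)=\sup\{\pi(x)\phi(x)\mid x\in X\},\qquad\phi\in C(X,Q),
$$
depend continuously on $\pi$. Let $\eta X(x)$ be the characteristic
function of $\{x\}$, and put
$$
Uf(\pi)(y)=\sup\pi(f^{-1}(y)),\qquad
\mu X(\Pi)(x)=\sup\{\Pi(\pi)\pi(x)\mid\pi\in UX\}.
$$

\begin{lem}\label{U}
These formulae define a monad $\BBU$ in $\Comp$. The set
$\{(\pi,x,\alpha)\mid\alpha\le\pi(x)\}$ is closed in
$UX\times X\times Q$. The functor $U$ preserves limits of inverse
systems, and if $f_\lambda:X\to X_\lambda$ are the limit projections,
then $\pi(x)=\inf_\lambda Uf_\lambda(\pi)(f_\lambda(x))$.
\end{lem}

\begin{proof}
We may assume the spaces to be nonempty. For $F\in\exp(X\times Q)$ put
$\pi_F(x)=\sup\{\alpha\mid(x,\alpha)\in F\}$. Then
$\hat\pi_F(\phi)=\sup\{\alpha\phi(x)\mid(x,\alpha)\in F\}$ is
continuous in $F$. Let $\alpha\not\le\pi_F(x)$. By~\eqref{law} and the
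compactness of $F$ there are $\beta\not\ge\alpha$ and a neighborhood
$O$ of $x$ on which $\pi_F\le\beta$. Composing a Urysohn function with
the path, we get $\phi$ equal to $1$ at $x$ and to $0$ outside $O$, so
that $\hat\pi_F(\phi)\le\beta$. Hence
$$
\alpha\le\pi_F(x)\iff
\alpha\phi(x)\le\hat\pi_F(\phi)\text{ for all }\phi\in C(X,Q).
$$
In particular $\pi_F\in UX$. Every $\pi\in UX$ equals $\pi_F$ for its
hypograph $F$. So the equivalence shows that $UX$ is Hausdorff and that
the set in the statement is closed, and $UX$ is compact as an image of
$\exp(X\times Q)$.

We have $Uf(\pi_F)=\pi_{(f\times\mathrm{id})(F)}$, and
$\mu X(\Pi)=\pi_F$ for the closed set $F$ of all $(x,\alpha\beta)$ such
that $\alpha\le\Pi(\pi)$ and $\beta\le\pi(x)$ for some $\pi$. The
integrals of $\phi$ with respect to $Uf(\pi)$, $\eta X(x)$ and
$\mu X(\Pi)$ are $\hat\pi(\phi\circ f)$, $\phi(x)$ and
$\hat\Pi(\pi\mapsto\hat\pi(\phi))$. This gives continuity, naturality
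and the monad laws.

The last formula of the lemma holds because the fibre of $f_\lambda$
through $x$ lies in $O$ for large $\lambda$. Thus
$UX\to\varprojlim UX_\lambda$ is injective. It is onto, since by
compactness each thread lifts to a thread in the spaces
$\exp(X_\lambda\times Q)$.
\end{proof}

A \emph{scale} is a triple $\Sigma=(Q,D,(q_i)_{i\in J})$ such that

1) $Q$ is a Lawson semiring that contains a path from $0$ to $1$;

2) $D\subset Q$ is a nonempty closed lower set, $\sup D=1$, and all
maximal elements of $D$ are idempotents;

3) $(q_i)_{i\in J}$ is a family of idempotents from $D$, possibly empty
and possibly with repetitions.

Two scales are \emph{isomorphic} if they differ by an isomorphism of
topological semirings and a bijection of the index sets. Let
$H_\Sigma X$ be the set of all
$((p_i)_{i\in J},\pi)\in(PX)^J\times UX$ such that
\begin{equation}\label{hyb}
\{\pi\ge q\}\ne\varnothing\text{ for all }q\in D,\qquad
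p_i(\{\pi\ge q_i\})=1\text{ for all }i\in J.
\end{equation}
We call its elements \emph{hybrid measures}. If $Q$ is a point, then
$H_\Sigma=P^J$. If $Q=D=(I,\max,\min)$ and $J=\varnothing$, we obtain
the sup-measures of~\cite{NR1}.

\begin{theo}\label{main}
For each scale $\Sigma$ the spaces $H_\Sigma X$ form a submonad
$\BBH_\Sigma$ of $\BBP^J\times\BBU$, which is commutative and convex.
Conversely, every commutative convex monad in $\Comp$ is isomorphic to
$\BBH_\Sigma$ for a scale $\Sigma$, which is unique up to isomorphism.
\end{theo}

\begin{proof}[Proof of the first assertion]
By Lemma~\ref{U} the closed set $\{\pi\ge q\}$ depends upper
semicontinuously on $\pi$, so conditions~\eqref{hyb} are closed. They
hold for Dirac elements and are preserved by continuous maps. Let
$((p_i),\pi)$ be the result of applying the multiplication to
$((\mathcal P_i),\Pi)\in H_\Sigma H_\Sigma X$. If $q$ is an idempotent
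and $\Pi\ge q$ at a point $((p'_i),\pi')$, then
$\{\pi'\ge q\}\subset\{\pi\ge q\}$. For $q$ maximal in $D$ this gives
the first condition. For $q=q_i$ it shows that $p_i$ is a barycenter of
measures concentrated on $\{\pi\ge q_i\}$, which gives the second one.
So $\BBH_\Sigma$ is a submonad.

The functor preserves the empty set because $D\ne\varnothing$, and the
point because $\sup D=1$. To lift $((p_i),\pi)$ along a surjection $f$,
take $\pi\circ f$ and arbitrary lifts of the $p_i$. By Lemma~\ref{U}, a
level set of a density on an inverse limit is the limit of the level
sets of its projections. Hence conditions~\eqref{hyb} pass to limits,
and $\BBH_\Sigma$ is regular. Both tensor products consist of the
product measures $p_i\otimes p'_i$ and the density $\pi(x)\pi'(y)$. To
join $\delta_0$ to $\delta_1$, first move $\pi(1)$ from $0$ to $1$,
then move all $p_i$ linearly from $\delta_0$ to $\delta_1$, and then
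move $\pi(0)$ from $1$ to $0$.
\end{proof}

The converse is proved in the next two sections.

\section{The semiring of weights of a commutative convex monad}

In this section and the next $\BBT$ is a commutative convex monad. For
$s,t\in S$ put $s'=s(0,1)$ and $st=s(t,0)$, so that
$$
s'(x,y)=s(y,x),\qquad(st)(x,y)=s(t(x,y),y).
$$
By~\eqref{inter}, $S$ is a compact commutative monoid with unit $1$ and
zero $0$, and $s\cdot c(t_1,\dots,t_n)=c(st_1,\dots,st_n)$. First we
find a midpoint operation.

\begin{lem}\label{mid}
Every continuous, commutative and associative operation on a retract of
$S$ has an absorbing element. There is a unique $h\in S$ with $h'=h$.
\end{lem}

\begin{proof}
Multiplication by the points of a path from $1$ to $0$ contracts $S$.
The least ideal $G$ of the given semigroup is a retract of $S$, hence a
contractible compact abelian group. Each character of $G$ therefore
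lifts to a continuous homomorphism $G\to\BBR$, which is bounded and so
is zero. Thus $G$ is a point.

Put $s\diamond t=s(t,t')$. This operation corresponds to the
composition of the maps $(x,y)\mapsto(t(x,y),t(y,x))$, so it is
associative, and it is commutative by~\eqref{inter}. Its absorbing
element $h$ satisfies $h'=0\diamond h=h$. If $t'=t$, then
$h=h\diamond t=h(t,t)=t$.
\end{proof}

By~\eqref{inter} the expression $h(h(x,y),h(z,v))$ is symmetric in all
four variables. Let $R$ be the monoid of fractions $s/h^k$, $s\in S$,
where $s/h^k=t/h^l$ means that $h^{m+l}s=h^{m+k}t$ for some $m$. Put
$$
s/h^k+t/h^k=h(s,t)/h^{k+1}.
$$
Since multiplication distributes over $h(\cdot,\cdot)$, this sum is
well defined and the distributive law holds. The sum is commutative
with neutral element $0$, and it is associative because
$h(h(s,t),h(r,0))=h(h(s,0),h(t,r))$. So $R$ is a commutative semiring.
Denote by $[s]$ the image of $s\in S$ in $R$. As $[h]+[h]=1$, every
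nonnegative dyadic rational determines an element of $R$, which we
denote by the same symbol. Different dyadic rationals may determine the
same element.

For $c\in Tn$ let $c_j=c(0,\dots,0,1,0,\dots,0)\in S$, with $1$ in the
$j$-th place. We call $w_j(c)=[c_j]$ the \emph{weights} of $c$. The
weights of $s\in S$ are $[s]$ and $[s']$.

\begin{lem}\label{weights}
For $c\in Tn$ and $s_j\in S$ we have
$[c(s_1,\dots,s_n)]=\sum_jw_j(c)[s_j]$. In particular,
$\sum_jw_j(c)=1$ and
$w_l(c(d_1,\dots,d_n))=\sum_jw_j(c)w_l(d_j)$. An element of $Tn$ is
determined by its weights.
\end{lem}

\begin{proof}
Adding dummy variables, we may assume that $n=2^k$, $k\ge1$. Let
$u\in Tn$ be composed of copies of $h$ along the full binary tree of
depth $k$. If one argument of $u$ is $x$ and all the others are $o$,
then its value is $h^k(x,o)$. Apply~\eqref{inter} to $u$, $c$ and the
matrix with $x_1,\dots,x_n$ on the diagonal and $o$ elsewhere:
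\begin{equation}\label{diag}
u(c_1(x_1,o),\dots,c_n(x_n,o))=h^k(c(x_1,\dots,x_n),o).
\end{equation}
For $x_j=s_j$ and $o=0$ this is the required formula multiplied by
$2^{-k}$.

Let $c,d\in Tn$ have the same weights, so that $h^mc_j=h^md_j$ for some
$m$ and all $j$. Applying $h^m(\cdot,o)$ to~\eqref{diag} with
$x_j=\delta_j$, we get $h^{m+k}(c,o)=h^{m+k}(d,o)$ for all $o\in Tn$.
In particular $h^{m+k}(c,d)=d$. Now $h^2(z,o)=o$ implies $h(z,o)=o$.
Indeed, if $y=h(z,o)$ and $h(y,o)=o$, then
\begin{align*}
h(o,h(z,y))&=h(h(y,o),h(z,y))=h(h(z,o),h(y,y))=y,\\
h(o,h(z,y))&=h(h(o,o),h(z,y))=h(h(z,o),h(y,o))=o.
\end{align*}
By induction $h(c,d)=d$. Symmetrically $h(d,c)=c$, and so $c=d$.
\end{proof}

Next we topologize $R$. Let $B=\{[s]\mid s\in S\}$. If $[s]=[t]$, then
$[s']+1=[s']+[s]+[t']=1+[t']$. The weights of $hs$ are $[s]/2$ and
$([s']+1)/2$, so $[s]=[t]$ if and only if $hs=ht$. Therefore $B$ is a
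compactum in the quotient topology, and $ab$ and $(a+b)/2$ are
continuous operations on $B$. It contains all dyadic rationals from
$I$. Transfer the topology to $2^kB$ by multiplication by $2^k$. Then
$B\subset2B\subset4B\subset\cdots$ are closed embeddings, and the union
is $R$. All limits in $R$ will be limits of nets lying in a single
$2^kB$. Sums and products commute with such limits.

\begin{lem}\label{idem}
The sequence $2^{-n}$ converges in $R$ to an element $\eps=\eps^2$, and
the following holds.

a) $Q=\eps R$ is contained in $B$, and is a Lawson semiring with join
$+$ and unit $\eps$. It contains a path from $0$ to $\eps$.

b) $a+\eps a=a$ for all $a\in R$. For a dyadic $\lambda>0$ and
$\alpha\in Q$ we have $\lambda\alpha=\alpha$ and
$\lambda+\alpha=\lambda$.

c) If dyadic $\lambda_n\in(0;1)$ tend to $1$ in $\BBR$, then they tend
to $1$ in $R$.

d) For each $\alpha\in Q$ there is $e_\alpha\in S$ with weights
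$\alpha$ and $1$.
\end{lem}

\begin{proof}
Let $e$ be the unit of the group of cluster points of $(h^n)$, and put
$\eps=[e]$. Since $he$ belongs to this group, $ghe=e$ for some $g\in
S$. Hence $2\eps=[g]\eps$, so $Q=\eps B\subset B$. Moreover, $hes=het$
implies $es=et$, so $s\mapsto[s]$ maps the retract $eS$ of $S$
homeomorphically onto $Q$. By Lemma~\ref{mid} the semigroup $(Q,+)$ has
an absorbing element $\eps[s]$. As $\eps=\eps[s]+\eps[s']$, this
element is $\eps$. In particular $\eps+\eps=\eps$, hence
$\alpha+\alpha=\alpha$ and $\lambda\alpha=\alpha$ for $\alpha\in Q$.
For each cluster point $z$ of $(h^n)$ the element $[z]=\eps[z]$ is a
cluster point of the constant sequence $\eps2^{-n}=\eps$. Thus
$2^{-n}\to\eps$.

To finish a), note that multiplying a path in $S$ by $e$ gives the
required path. A point $s\in S$ is the inverse limit of its closed
neighborhoods $V$, so the images of the spaces $TV$ in $TS$ intersect
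in $\{\delta_s\}$. Consequently, for each neighborhood $O$ of $s$ there
is $V$ such that all combinations of points of $V$ lie in $O$. The join
of $Q$ corresponds to $h(\cdot,\cdot)$ on $eS$, so $Q$ has small
subsemilattices.

We have $1+\eps=[e']+\eps+\eps=1$. This gives $a+\eps a=a$ and
$\lambda+\alpha=\lambda+\eps+\alpha=\lambda$, and b) is proved.

In c) write $1-\lambda_n=2^{-k_n}z_n$ with $k_n\to\infty$ and dyadic
$z_n\in I$. All cluster points of this sequence lie in $\eps B=Q$. So a
cluster point $a$ of $(\lambda_n)$ satisfies $a+\alpha=1$ for some
$\alpha\in Q$, while $a+\alpha=a$ by b). Hence $a=1$.

Since $[(h^n)']=1-2^{-n}$, c) gives $[e']=1$. For $\alpha=[es]$ we get
$[(es)']=[e(s',1)]=\eps[s']+1=1$, so $e_\alpha=es$ satisfies d).
\end{proof}

\begin{lem}\label{sep}
Let $a,b\in R$.

a) If $a+r=b+r$ for some $r\in R$, then $a+\eps=b+\eps$.

b) If $a+b=1$, then $a\in B$.

c) If $2^na\in B$ for all $n$, in particular if $a+\eps=\eps$, then
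$a\in Q$.

d) If $a+\eps=b+\eps$ and $\eps a=\eps b$, then $a=b$.
\end{lem}

\begin{proof}
a) Replacing one summand at a time, we get $2^na+r=2^nb+r$. Divide by
$2^n$ and pass to the limit to obtain $a+\eps r=b+\eps r$. Then add
$\eps$.

b) Choose $\theta=2^{-k}<1$ and $s,t\in S$ with $2\theta a=[s]$ and
$2\theta b=[t]$. The operation
$$
c(x,y,z)=e_\eps\bigl(z,h(s(x,z),t(y,z))\bigr)
$$
has weights $\theta a$, $\theta b$ and $r+\eps$, where
$r=([s']+[t'])/2$. Since $\theta+r=1=\theta+(1-\theta)$, part a) gives
$r+\eps=1-\theta$. Substituting $x=1$ and $y=0$, we see that the map
$v\mapsto\theta a+(1-\theta)v$ sends $B$ into $B$. Iterating it from
$0$, we get $(1-(1-\theta)^n)a\in B$ for all $n$. This sequence tends
to $a$ by Lemma~\ref{idem}c).

c) Since $a=2^{-n}(2^na)$, passing to a convergent subnet gives
$a\in\eps B$. If $a+\eps=\eps$, then $2^na+1=1$, so $2^na\in B$ by b).

d) After division by a power of $2$ we may assume that $a+\bar a=1$
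with $a,\bar a\in B$. Put $\alpha=\eps a=\eps b$ and
$v_n=a(1+\bar a+\dots+\bar a^{n-1})$. Then $v_n+\bar a^n=1$, so
$v_n\in B$, and $\eps v_n=\alpha$. A cluster point $(v,z)$ of
$(v_n,\bar a^n)$ satisfies $v+z=1$ and $\eps v=\alpha$. Multiplying
$a+\eps=b+\eps$ by $v$, we get $va+\alpha=vb+\alpha$.

The binomial expansion of $(a+\bar a)^{n+1}=1$ contains the term
$(n+1)a\bar a^n$. By b) we have $2^ka\bar a^n\in B$ for $n\ge2^k$.
Hence $2^kza\in B$ for all $k$, and $za\in Q$. Multiplying
$a+\eps=b+\eps$ by $z$ and adding $\eps$, we get
$zb+\eps=za+\eps=\eps$, so $zb\in Q$ as well. Therefore
$za=\eps za=\eps zb=zb$, and
\[
a=a+\alpha=va+\alpha+za=vb+\alpha+zb=b+\alpha=b.\qedhere
\]
\end{proof}

Thus a weight $a$ is determined by its idempotent part $\eps a$ and by
$a+\eps$. We now show that the second part is a family of real numbers.

\begin{lem}\label{real}
There are a set $J$ and a semiring homomorphism
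$\chi=(\chi_i)_{i\in J}:R\to[0;+\infty)^J$, continuous on $B$, such
that $\chi(B)=I^J$, $\chi^{-1}(I^J)=B$, and $\chi(a)=\chi(b)$ if and
only if $a+\eps=b+\eps$.
\end{lem}

\begin{proof}
Let $\rho:R\to A$ be the canonical map to the ring of formal
differences. By Lemma~\ref{sep}a), $\rho(a)=\rho(b)$ is equivalent to
$a+\eps=b+\eps$. If $\rho(a)+\rho(b)=0$, then $2^na+2^nb+1=1$ for all
$n$, so $a\in Q$ and $\rho(a)=0$. Hence $\rho(R)$ is the positive cone
of a partial order on the ring $A$. If $\rho(a)+\rho(b)=1$, then
$a+b+\eps=1$ and $a\in B$. So for $C=\{x\in A\mid0\le x\le1\}$ we have
$\rho(B)=C$ and $\rho^{-1}(C)=B$.

The set $C$ is a quotient of $S$ by a closed relation. So it is a
compactum, and the operation $tx+(1-t)y$ on it is continuous, being
induced by $t(x,y)$. Transfer the topology to the order intervals
$[-2^k;2^k]$, which exhaust $A$, by the maps $x\mapsto2^k(2x-1)$. Sums,
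products, negation, and the inclusions
$C\subset[-1;1]\subset[-2;2]\subset\cdots$ are then expressed through
the above operation and constants. Hence they are continuous on these
intervals, and the order is closed in each of them. Also $2^{-n}\to0$.

All squares in $A$ are nonnegative. Indeed, for $-1\le x\le1$,
$y=(1+x)/2$ and $n$ a power of $2$, we have the Bernstein identity
$$
x^2+\frac{1-x^2}{n}=
\sum_{k=0}^n\Bigl(\frac{2k}{n}-1\Bigr)^2\binom nky^k(1-y)^{n-k}\ge0,
$$
and we let $n\to\infty$. In particular, all idempotents of $A$ lie in
$C$, and they form a compact Boolean ring. By Kaplansky's theorem this
ring is $(\mathbb Z/2)^J$ for some set $J$. Let $b_i$, $i\in J$, be its
atoms. The net of their finite sums converges to $1$.

In this paragraph we work in the ring $b_iA$ and denote its unit by
$1$. Its only idempotents are $0$ and $1$. Let $xy=0$ with
$-1\le x\le1$. The decreasing sequence $(1-x^2)^n$ converges to an
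idempotent $p$ with $py=y$ and $px^2=0$. So $y=0$ or $x^2=0$. In the
latter case $(2^{-n}\pm x)^2\ge0$ gives $2^{-n-1}\pm x\ge0$, whence
$x=0$. Thus there are no zero divisors. For any $-1\le x\le1$ the
sequence $z_0=0$, $z_{n+1}=(1-x^2+z_n^2)/2$ increases and is bounded by
$1$. Its limit $z$ satisfies $(1-z)^2=x^2$, so $x=\pm(1-z)$. Hence the
ring is totally ordered. It is Archimedean, because each element is
bounded by an integer and $2^{-n}\to0$. By H\"older's theorem it is
isomorphic to an ordered subring of $\BBR$.

Composing $x\mapsto b_ix$ with these isomorphisms, we obtain a monotone
ring homomorphism $\psi:A\to\BBR^J$. It is injective because the sums
of atoms converge to $1$. It is continuous on $C$ because the
conditions $b_ix\le\lambda b_i$ and $b_ix\ge\lambda b_i$ are closed for
dyadic $\lambda$. The compact set $\psi(C)\subset I^J$ contains all
dyadic vectors of $I^J$ with finitely many nonzero coordinates, so it
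equals $I^J$. Put $\chi=\psi\circ\rho$.
\end{proof}

\section{Classification of commutative convex monads}

\begin{proof}[End of the proof of Theorem~\ref{main}]
\textsl{The scale.} We already have $Q$ and $J$; recall that the unit
of $Q$ is $\eps$. For $c\in Tn$ put
$$
\pi_c(j)=\eps w_j(c),\qquad L(c)=\bigcup_{j}\dn\pi_c(j),\qquad
D=\bigcap_{n\ge1}\ \bigcap_{c\in Tn}L(c).
$$
The set $D$ is a closed lower set that contains $0$. The weights of the
tensor product $c\otimes d$ are $w_j(c)w_l(d)$. So each element of
$L(c\otimes d)$ lies below a product $\alpha\beta$ with
$\alpha\in L(c)$ and $\beta\in L(d)$. In particular
$L(c\otimes d)\subset L(c)\cap L(d)$. For $q\in D$ the nonempty compact
sets $\{(\alpha,\beta)\in L(c)\times L(c)\mid q\le\alpha\beta\}$ thus
form a filter base, and $q\le\alpha\beta$ for some $\alpha,\beta\in D$.
If $q$ is maximal in $D$, then $\alpha=\beta=q$, and $q$ is an
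idempotent.

We claim that
\begin{equation}\label{dens}
\text{if $\pi\in Q^n$ and }D\subset\bigcup\nolimits_j\dn\pi(j),
\text{ then $\pi=\pi_c$ for some $c\in Tn$.}
\end{equation}
The set $\{\pi_c\mid c\in Tn\}$ is closed, so by~\eqref{law} we may
assume that $D\subset\bigcup_j\Int\dn\pi(j)$. By compactness this open
set contains $L(d)$ for some $d\in Tm$. Choose $g:m\to n$ with
$\pi_d(l)\le\pi(g(l))$ for all $l$. Then $c=Tg(d)$ satisfies
$\pi_c\le\pi$. Replacing $c$ by $e_{\pi(j)}(\delta_j,c)$ raises
$\pi_c(j)$ to $\pi(j)$ and keeps the other values. Doing this for each
$j$ proves~\eqref{dens}. For $n=1$ and $\pi(1)=\sup D$ we obtain
$\sup D=\eps$.

Let $\mathbf e_i\in I^J$ be the $i$-th unit vector and
$F_i=\chi^{-1}(\mathbf e_i)\subset B$. The set $\eps F_i$ is a nonempty
closed multiplicative subsemigroup of $Q$, hence is directed downwards.
So it has a least element $q_i$, which is an idempotent. Moreover,
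\begin{equation}\label{supp}
\chi_i(a)>0\text{ implies }\eps a\ge q_i.
\end{equation}
Indeed, take $z\in R$ with $\chi(z)=\mathbf e_i/\chi_i(a)$. Then
$za\in F_i$, and $q_i\le\eps za\le\eps a$. Each $c$ has a weight on
which $\chi_i$ is positive, so $q_i\in D$. Thus $\Sigma=(Q,D,(q_i))$ is
a scale. We write $H$ for $H_\Sigma$.

\textsl{Finite spaces.} Define $\Phi n:Tn\to Hn$ by
$$
\Phi n(c)=((p_i)_{i\in J},\pi_c),\qquad p_i(\{j\})=\chi_i(w_j(c)).
$$
Conditions~\eqref{hyb} hold by~\eqref{supp} and the definition of $D$.
The map is continuous, and it is injective by Lemmas~\ref{weights},
\ref{sep}d) and~\ref{real}. By Lemma~\ref{weights} these maps preserve
substitution and Dirac elements, hence they are natural in $n$.

To see that $\Phi n$ is onto, let $((p_i),\pi)\in Hn$.
By~\eqref{dens} there is $c$ with $\pi_c=\pi$. Fix $i\in J$, choose
$s\in S$ with $[s]\in F_i$ and $\eps[s]=q_i$, and put $t=e_\eps(0,s)$.
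The weights of $t$ are $[s]$ and $[s']+\eps$. Their images under $\chi$
are $\mathbf e_i$ and $1-\mathbf e_i$, and their idempotent parts are
$q_i$ and $\eps$. Let $\tilde p_i$ be a probability measure with dyadic
values that is close to $p_i$ and has the same support. Composing
copies of $h$, we find $d\in Tn$ whose weights are these dyadic values.
Now replace $c$ by $t(d,c)$. The $i$-th measure becomes $\tilde p_i$,
and the other measures do not change. The density does not change
either, because $\pi\ge q_i$ on the support of $p_i$. This can be
repeated for any finite set of indices. So the image of $\Phi n$ is
dense, and $\Phi n$ is a homeomorphism.

\textsl{Arbitrary compacta.} Both functors preserve inverse limits, so
the maps $(\Phi n)^{-1}$ extend to a natural isomorphism
$\Psi Z:HZ\to TZ$ on zero-dimensional compacta. Given $X$, choose a
surjection $f:Z\to X$ with $Z$ zero-dimensional. The space
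$Y=Z\times_XZ$ is zero-dimensional too; let $r_1,r_2:Y\to Z$ be its
projections.

We show that $Tf\circ\Psi Z$ is constant on the fibre of $Hf$ over any
point $((\bar p_i),\bar\pi)\in HX$. Fix lifts $p_i^0\in PZ$ of the
$\bar p_i$, and put $a^0=((p^0_i),\bar\pi\circ f)\in HZ$. Let
$a=((p_i),\pi)$ be any point of the fibre. Choose $m_i\in PY$ with
marginals $p_i$ and $p_i^0$. Then $b=((m_i),\pi\circ r_1)$
satisfies~\eqref{hyb}, $Hr_1(b)=a$ and $Hr_2(b)=a^0$. Since
$fr_1=fr_2$, naturality gives $Tf(\Psi Z(a))=Tf(\Psi Z(a^0))$.

Hence there is a continuous surjection $\Psi X:HX\to TX$ with
$\Psi X\circ Hf=Tf\circ\Psi Z$. Each $g:n\to X$ lifts to $Z$, so
$\Psi X\circ Hg=Tg\circ\Psi n$. As finitely supported elements are
dense, $\Psi X$ does not depend on $f$, and $\Psi$ is a natural
transformation that preserves the unit. The elements $HHg(\mathcal A)$,
where $g:m\to X$ and $\mathcal A\in HHm$ is finitely supported, are
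dense in $HHX$. On such elements $\Psi$ agrees with the
multiplications, because $\Phi$ preserves substitution. Thus $\Psi$ is
a morphism of monads.

It remains to see that $\Psi X$ is injective. For a continuous
$g:X\to H\{0,1\}$ put $g^\sharp=\mu\circ Hg:HX\to H\{0,1\}$. Since
$\Psi$ is a morphism of monads and $\Psi\{0,1\}$ is injective,
$g^\sharp$ is constant on the fibres of $\Psi X$. For $\phi\in C(X,I)$
let $g(x)$ have the constant density $\eps$ and all measures equal to
$\phi(x)\delta_1+(1-\phi(x))\delta_0$. Then the $i$-th measure of
$g^\sharp((p_i),\pi)$ gives the point $1$ the mass $\int\phi\,dp_i$.
For $\phi\in C(X,Q)$ let $g(x)$ have all measures equal to $\delta_0$,
and the density equal to $\eps$ at $0$ and to $\phi(x)$ at $1$. Then
the density of $g^\sharp((p_i),\pi)$ at $1$ is $\hat\pi(\phi)$. These
integrals separate the points of $HX$. Therefore
$\Psi:\BBH_\Sigma\to\BBT$ is an isomorphism.

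\textsl{Uniqueness.} The scale constructed above depends only on the
isomorphism class of $\BBT$. So it suffices to check that for
$\BBT=\BBH_\Sigma$, with any scale $\Sigma=(Q,D,(q_i))$, the
construction returns $\Sigma$. Here $h$ has uniform measures and the
constant density $1$. The element $hs$ determines, and is determined
by, the masses and the density of $s$ at the point $1$. Hence $R$ is
the semiring of pairs $(r,\alpha)\in[0;+\infty)^J\times Q$ such that
$r$ is bounded and $\alpha\ge q_i$ whenever $r_i>0$. We have
$\eps=(0,1)$ and $\chi(r,\alpha)=r$, which recovers $Q$, $J$ and the
$q_i$. Each $L(c)$ contains $D$. If $\alpha\notin D$, then
by~\eqref{law} the compact set $D$ is covered by sets
$\dn\beta_1,\dots,\dn\beta_n$ that miss $\alpha$. Take the density
$j\mapsto\beta_j$ on $n$, and let each $p_i$ be the Dirac measure at a
point $j$ with $\beta_j\ge q_i$. We obtain $c\in H_\Sigma n$ with
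$\alpha\notin L(c)$. So $D$ is recovered as well.
\end{proof}

\begin{rem}
The functors $H_\Sigma$ preserve embeddings, intersections and
preimages, since for a closed $A\subset X$ the space $H_\Sigma A$
consists of the hybrid measures with all $p_i$ and $\pi$ vanishing
outside $A$. Thus these three normality conditions, which were not
assumed, hold for every commutative convex monad.
\end{rem}

\section{Characterizations of the monads of probability measures and
of idempotent measures}

A \emph{continuous t-norm} is an operation $*$ for which $(I,\max,*)$
is a Lawson semiring. Take this semiring as $Q$ and put $D=Q$. For
$J=\varnothing$ we obtain the monad $\Mdn^*$ of sup-measures with
multiplication based on $*$~\cite{NR2}; thus $\Mdn=\Mdn^{\min}$. For a
single index $i$ with $q_i=1$ we obtain a monad $\BBH^*$. Its elements
are the pairs $(p,\pi)$ in which the probability measure $p$ is
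concentrated on $\{\pi=1\}$. On finite spaces these are the hybrid
mixtures of~\cite{DPP}.

\begin{theo}\label{arc}
Let $\BBT$ be a commutative regular monad. The space $T\{0,1\}$ is an
arc if and only if $\BBT$ is isomorphic to $\BBP$, or to $\Mdn^*$ or
$\BBH^*$ for a continuous t-norm~$*$.
\end{theo}

\begin{proof}
Let $S$ be an arc. Then $\BBT$ is convex, and we may assume that
$\BBT=\BBH_\Sigma$. Write the elements of $S$ as $(r,\alpha,\beta)$,
where $r_i=p_i(\{1\})$, $\alpha=\pi(1)$, $\beta=\pi(0)$. The space $S$
contains the cube $K=\{(r,1,1)\mid r\in I^J\}$ and two copies of the
continuum $Q$, namely $Q_0=\{(0,\alpha,1)\}$ and
$Q_1=\{(1,1,\beta)\}$. So $|J|\le1$. If $Q$ is a point, then
$\BBT=\BBP$.

Otherwise $Q$ is an arc. Its point $1$ is an endpoint, because $Q_0$
meets the nondegenerate continuum $K\cup Q_1$ only at $(0,1,1)$. The
connected set $\alpha\lor Q$ contains $\alpha$ and $1$, so all points
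of the arc between them are $\ge\alpha$. Hence $Q\cong(I,\max,*)$ and
$D=Q$. If $J=\{i\}$, then $S$ contains $I\times[q_i;1]\times\{1\}$,
which forces $q_i=1$.

Conversely, for the listed monads $S=Q_0\cup K\cup Q_1$ is an arc.
\end{proof}

We say that $\BBT$ has \emph{unique conditioning} if for each
$c\in T3$, $c\ne\delta_3$, there is exactly one $s\in S$ such that
\begin{equation}\label{cond}
c(x,y,z)=c(s(x,y),s(x,y),z)
\end{equation}
identically. For probability measures $s$ is the conditional
distribution of $c$ on the event $\{1,2\}$. The next theorem makes no
assumption on the dimension of $S$.

\begin{theo}\label{bayes}
A commutative convex monad for which $T\{0,1\}$ is not a point has
unique conditioning if and only if it is isomorphic to the probability
measure monad or to the monad of max-plus measures.
\end{theo}

\begin{proof}
By Radul's theorem~\cite{Ra}, the monad of max-plus measures is
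isomorphic to $\Mdn^*$, where $*$ is the usual product. If $c$ has
weights $w_1,w_2,w_3$, then~\eqref{cond} means that
$w_1=(w_1+w_2)[s]$ and $w_2=(w_1+w_2)[s']$. For both monads in the
statement nonzero weights are invertible in $R$, and sufficiency
follows.

Let $\BBH_\Sigma$ have unique conditioning. Suppose first that
$J\ne\varnothing$. If $Q$ is not a point, take $c$ with all
$p_i=\delta_3$ and $\pi\equiv1$. Then $c\ne\delta_3$, and every $s$ in
the cube $K$ satisfies~\eqref{cond}, a contradiction. So the monad is
$\BBP^J$. If $|J|\ge2$, take $p_k=\delta_3$ for one index $k$ and
$p_i=\delta_1$ for the others. The $k$-th component of $s$ is then
arbitrary. Hence $|J|=1$.

Now let $J=\varnothing$, so that $Q$ is not a point. For $\gamma\ne0$
consider the density $c=(\gamma\alpha,\gamma,1)$. The density
$s=(\beta,1)$ satisfies~\eqref{cond} whenever
$\gamma\beta=\gamma\alpha$. So nonzero elements of $Q$ can be
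cancelled, and the only idempotents are $0$ and $1$. Therefore $1\in
D$, and one of the two weights of any $s\in S$ is $1$.
Applying~\eqref{cond} to $c=(\alpha,\beta,1)$, we conclude that
$\alpha\lor\beta$ equals $\alpha$ or $\beta$. Thus $Q$ is a compact
chain. The path from $0$ to $1$ covers it, so $Q$ is a metrizable
ordered continuum, and we may identify it with $I$. Finally, a
continuous t-norm in which nonzero elements can be cancelled is
isomorphic to the usual product~\cite[Chapter~5]{KMP}.
\end{proof}

\begin{rem}
Neither of the two main assumptions of Theorem~\ref{main} can be
dropped. By Lemma~\ref{mid}, the transposition of $\{0,1\}$ has exactly
one fixed point in $H_\Sigma\{0,1\}$. For the commutative regular monad
$X\mapsto X\times X$ it has none. For the capacity monad~\cite{ZN},
which is convex, it has a whole segment of fixed points. The same
observation shows that no multiplication at all makes the capacity
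functor a commutative monad.
\end{rem}

We do not know whether the Fubini theorem is already a consequence of
unique conditioning.

\begin{que}
Is every convex monad with unique conditioning commutative?
\end{que}

\end{document}
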